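\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\rp}{\mathbb{RP}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title[Analytic structure at the boundary]{Real-Analytic Structure at
the Boundary of the Moduli Space of Convex $\rp^2$ Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Convex $\rp^2$ structures on a closed surface of genus $g\ge2$ have two
sets of coordinates. Goldman's \cite{goldman} include the eigenvalues of
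the holonomy and two twist parameters for each loop of a pants
decomposition. Those of Labourie \cite{labourie} and Loftin
\cite{loftin01} consist of a conformal structure $\Sigma$ and a
holomorphic cubic differential $U$. Passing from the second set to the
first requires solving a nonlinear equation of Wang \cite{wang}.

Loftin \cite{loftin04} compared the two at the Deligne-Mumford boundary.
He showed that the residue $R$ at a pole of order at most three
determines the holonomy of the end, that the vertical twist parameter is
infinite when $\RE R\ne0$, and that these data are continuous in
degenerating families, under an extra hypothesis when $R=0$. Through the
work of Benoist-Hulin \cite{bh}, Loftin \cite{loftin19}, Nie \cite{nie}
and Loftin-Zhang \cite{lz}, the bundle of regular cubic differentials
over $\overline{\mathcal M}_g$ is now known to be homeomorphic to an
augmented moduli space of convex $\rp^2$ structures. This comparison is
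topological. The question of a real-analytic comparison is raised in
\cite{loftin04}, and we answer it here.

First let $S$ be a surface with $N\ge1$ punctures and $\chi(S)<0$. Let
$\mathcal Q$ be the space of triples $(\Sigma,U,\xi)$, where $\Sigma$ is
a marked conformal structure of finite type, $U$ has poles of order at
most three with residues $R_\nu$, and $\xi\in\co^N$ satisfies
$2i\xi_\nu^3=R_\nu$. The residues can be prescribed freely by
Riemann-Roch, so $\mathcal Q$ is a complex manifold. The eigenvalues of
the holonomy at the $\nu^{\rm th}$ puncture are
$\exp(4\pi\RE(e^{2\pi ij/3}\xi_\nu))$, $j=1,2,3$. Thus $\xi_\nu$ orders
them and selects an invariant flag. Holonomies of convex structures with
an invariant flag at each puncture form the space
$\mathcal X\cong(\re^+)^{-8\chi(S)}$ of Fock and Goncharov \cite{fg}.

\begin{thm}\label{thm-fg}
The holonomy map $\mathcal Q\to\mathcal X$ is a real-analytic
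diffeomorphism.
\end{thm}

This includes the points with $\xi_\nu=0$, where an end of the affine
metric changes from a flat cylinder to a cusp.

To open the nodes we need one new variable $E$ for each neck. Put
$$E_0(R)=3\cdot2^{-\frac23}|R|^{\frac23},\qquad m(R)=2\sqrt{E_0(R)},$$
and for $E>E_0(R)$ put
\begin{equation}\label{omega}
\omega(E,R)=\frac\pi{\sqrt E}\;
{}_2F_1\Big(\frac16,\frac56;1;\frac{27|R|^2}{4E^3}\Big).
\end{equation}
Let $\lambda_1>\lambda_2>\lambda_3$ be the roots of
$\lambda^3-E\lambda-\IM R$, and let $v_1$ be the largest root of
$v^3-Ev^2+|R|^2$. Define $I_2=-I_1-I_3$, where
\begin{equation}\label{I-def}
I_j(E,R)=\int_{v_1}^\infty
\frac{\RE R\;dv}{(v-E+\lambda_j^2)\sqrt{v^3-Ev^2+|R|^2}},\qquad j=1,3.
\end{equation}

\begin{thm}\label{thm-intro}
Let $(C_s,U_s)$ be a holomorphic family of stable curves and regular
cubic differentials, with plumbing parameters $t_\nu$ and residues
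$R_\nu$ at the nodes of $C_{s_0}$. Choose positive numbers
$\beta_\nu<\sqrt{1+m(R_\nu(s_0))^2}$ and let
$\varepsilon=\sum|t_\nu|^{\beta_\nu}$. For $s$ near $s_0$ there are
numbers $E_\nu$ such that the holonomy of the complement of the necks,
and the differences $\omega(E_\nu,R_\nu)-\log(1/|t_\nu|)$, are
real-analytic functions of $(s,E)$ up to errors $O(\varepsilon)$. Up to
a positive power of $\varepsilon$, each neck has holonomy eigenvalues
$e^{2\pi\lambda_j}$ and twist parameters
$$I_j(E_\nu,R_\nu)+\lambda_j\arg t_\nu
+\tau_\nu\lambda_j+\tau'_\nu(\lambda_j^2-\tfrac23E_\nu),$$
where $\tau_\nu$ and $\tau_\nu'$ are real-analytic in $(s,E)$.
\end{thm}

The precise statement is Theorem \ref{thm-main}. Nothing is assumed
about the residues or about the relative rates of pinching. The errors
$O(\varepsilon)$ cannot be improved in general, nor can they be removed
by adjoining finitely many powers and logarithms.

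\begin{thm}\label{thm-sharp}
Consider the tori $\co^*/t^{\mathbb Z}$, punctured at $z=1$, with
$U=R\,(dz/z)^3$. Suppose $R>0$ and $m=m(R)$ is transcendental. Then
Theorem \ref{thm-intro} is false for every $\beta>\sqrt{1+m^2}$.
Moreover, the largest eigenvalue of the holonomy around the neck is not a
convergent power series in finitely many functions of the form
$|t|^re^{ik\arg t}(\log|t|)^j$, $k,j\in\mathbb Z$, which tend to $0$
with $t$.
\end{thm}

Section \ref{wang-sec} recalls Wang's equation, and Section
\ref{model-sec} treats its rotationally invariant solutions, which model
the necks. The main difficulty is analyticity in $E$ across $E=E_0(R)$,
especially at $E=R=0$. What is needed is an analytic center-stable
manifold for Wang's equation on a cylinder, and general theory does not
provide one. In Section \ref{sol-sec} we construct it by loop group
factorization. Sections \ref{bdy-sec}, \ref{fg-sec} and \ref{sharp-sec}
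prove Theorems \ref{thm-intro}, \ref{thm-fg} and \ref{thm-sharp}
respectively.

For hyperbolic metrics, the case $U=0$, the degeneration was analyzed by
Wolpert \cite{wolpert}, Wolf \cite{wolf}, Wolf-Wolpert \cite{ww},
Obitsu-Wolpert \cite{ow} and Melrose-Zhu \cite{mz}. The model affine
spheres were found by Hildebrand \cite{hildebrand}; see also Lin-Wang
\cite{lw}. The loop group method is that of Dorfmeister-Pedit-Wu
\cite{dpw}; see \cite{lww} for the groups belonging to affine spheres. The
idea of perturbing the potential of a rotationally invariant solution
comes from the work of Kilian-Rossman-Schmitt \cite{krs} on Delaunay ends,
and Heller-Heller-Meneses \cite{hhm} use it for parabolic Higgs bundles.
We compare frames through their quotient, as do Dumas-Wolf \cite{dw} and
Nie \cite{nie}.

\section{Wang's developing map}\label{wang-sec}

We use the normalizations of \cite{loftin04}. In a conformal coordinate
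$w=x+iy$, a hyperbolic affine sphere $f$ with affine metric
$e^\psi|dw|^2$ and cubic differential $U=q\,dw^3$ satisfies
\begin{equation}\label{struc}
f_{ww}=\psi_wf_w+qe^{-\psi}f_{\bar w},\qquad f_{w\bar w}=\tfrac12e^\psi f.
\end{equation}
The integrability condition is Wang's equation
\begin{equation}\label{wang-eq}
\Delta\psi=2e^\psi-4|q|^2e^{-2\psi},\qquad
\Delta=\partial_x^2+\partial_y^2.
\end{equation}
Put $a=e^{\psi/2}/\sqrt2$, $b=qe^{-\psi}$, $H=\diag(0,1,-1)$ and
$$\phi=\phi(a,b)=\begin{pmatrix}0&0&a\\a&0&0\\0&b&0\end{pmatrix}.$$
Then (\ref{wang-eq}) says that
\begin{equation}\label{theta}
\theta=\zeta^{-1}\phi\,dw+\tfrac12(\psi_wdw-\psi_{\bar w}d\bar w)H
+\zeta\phi^*d\bar w=\A\,dx+\B\,dy
\end{equation}
is flat for all $\zeta$. A \emph{frame} is an invertible solution of
$dF=F\theta$. Outside Section \ref{sol-sec} we take $\zeta=1$. Every
frame is then $(f,f_w/a,f_{\bar w}/a)$ in suitable linear coordinates,
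and the developing map is the projectivization of $f$.

Near a puncture $z=0$ we write $z=e^{iw}$, so that $q\to-iR$ as
$y\to\infty$. We use the following known facts about a surface of finite
type with $\chi<0$ and a differential with poles of order at most three.
\begin{enumerate}
\item[(A)] Equation (\ref{wang-eq}) has exactly one complete solution.
Its curvature $-1+2|q|^2e^{-3\psi}$ is negative \cite[Theorem 1.1]{nie}.
\item[(B)] At a puncture, $e^\psi\to v_*:=\frac23E_0(R)$. If $R=0$,
then $\psi+2\log y$ is bounded \cite{loftin04}. By interior estimates,
all derivatives of $\psi$ tend to $0$ in both cases.
\item[(C)] The pairs $(\Sigma,U)$ correspond bijectively to the marked
convex structures whose ends are parabolic, quasi-hyperbolic, or
hyperbolic with vertical twist $\pm\infty$. The sign of $\RE R$
distinguishes the two hyperbolic types \cite{loftin04,bh,loftin19,nie}.
The holonomy of any convex structure, together with a type for each
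hyperbolic end, belongs to exactly one such structure \cite{marquis,lz}.
\end{enumerate}

We also use two consequences of the maximum principle.
\begin{enumerate}
\item[(D)] Two solutions of (\ref{wang-eq}) on a half-cylinder with the
same boundary values and bounded difference are equal. (The square of the
difference is subharmonic.)
\item[(E)] A positive function on a half-line with $\chi''\le\mu^2\chi$,
$\mu>0$, satisfies $\chi\ge ce^{-\mu y}$ for some $c>0$.
\end{enumerate}

\section{The model neck}\label{model-sec}

Let $q=-iR$ be constant and let $\psi$ depend only on $y$. Then
$$E=e^\psi+|R|^2e^{-2\psi}-\tfrac14\psi'^2$$
is constant, the characteristic polynomial of $\A$ is
$\lambda^3-E\lambda-\IM R$, and $v=e^\psi$ satisfies
\begin{equation}\label{v-eq}
v'^2=4(v^3-Ev^2+|R|^2).
\end{equation}
From now on $v(y)=\wp(y)+E/3$ is the solution with a pole at $y=0$.

Suppose $E\ge E_0(R)$. The cubic in (\ref{v-eq}) is nonpositive at
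$\frac23E$, so $v\ge v_1\ge\frac23E$. In particular $|b|\le a$. If
$E=E_0$, then $v$ decreases to $v_*$ as $y\to\infty$. If $E>E_0$, the
next pole of $v$ is at
$$\omega=\int_{v_1}^\infty\frac{dv}{\sqrt{v^3-Ev^2+|R|^2}},$$
and $v(\omega-y)=v(y)$. Moving the contour so that it surrounds the other
two roots and expanding in $|R|^2/E^3$ gives (\ref{omega}).

Put $\varrho=27|R|^2/4E^3$. The hypergeometric function in (\ref{omega})
is at least $1$ and equals $-\frac1{2\pi}\log(1-\varrho)+O(1)$. Also
$\mathcal V=\prod_{j<k}(\lambda_j-\lambda_k)$ satisfies
$\mathcal V^2=4E^3-27(\IM R)^2\ge4E^3(1-\varrho)$. Hence, for an absolute
constant $c>0$,
\begin{equation}\label{gap}
E\ge\pi^2\omega^{-2},\qquad \mathcal V\ge c\,\omega^{-3}e^{-\omega\sqrt E}.
\end{equation}

In an eigenbasis of the holonomy, the components of $f$ have the form
$e^{\lambda_jx}g_j(y)$. Fix $y_*>0$ so small that $v>E$ on $(0,y_*]$.

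\begin{lem}\label{model-twist}
Wherever $v>E$, the vector $f$ is cyclic for the holonomy. If $E>E_0$,
then for $j=1,2,3$,
$$\log\left|\frac{g_j(\omega-y_*)}{g_j(y_*)}\right|
=I_j-2\RE R\int_0^{y_*}\frac{dy}{v-E+\lambda_j^2}.$$
\end{lem}

\begin{proof}
Equations (\ref{struc}) give
\begin{align*}
vf_{xx}&=v^2f+(\IM R)f_x-(\tfrac12v'-\RE R)f_y,\\
vf_{xy}&=(\tfrac12v'+\RE R)f_x-(\IM R)f_y.
\end{align*}
Since $\det(f,f_x,f_y)$ is a constant multiple of $v$, the first shows
that $\det(f,f_x,f_{xx})$ is a nonzero multiple of $\frac12v'-\RE R$. If
$v>E$, then $|v'|>2|R|$ by (\ref{v-eq}). So $f$ is cyclic for the
logarithm of the holonomy and, the spectrum being real, for the holonomy
itself.

As $\IM R=\lambda_j^3-E\lambda_j$, the second equation gives
$$(v-E+\lambda_j^2)\,g_j'=(\tfrac12v'+\RE R)\,g_j,$$
where the case $\lambda_j=0$ follows by continuity. For $j=1,3$ we have
$\lambda_j^2>E/3$, so $v-E+\lambda_j^2>0$ on $(0,\omega)$, and
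integration proves the formula. For $j=2$, the same equation near $0$ and
$\omega$ shows that the two sides differ by a constant independent of
$y_*$. The product $g_1g_2g_3$ is a multiple of $\frac12v'-\RE R$, so the
sum of the three left sides tends to $0$ with $y_*$. The constant is
therefore zero.
\end{proof}

\section{Finding solutions near the model}\label{sol-sec}

Fix a residue $R^\circ$. Let $m=m(R^\circ)$, $E^\circ=E_0(R^\circ)$,
$v_*=\frac23E^\circ$ and $m_n=\sqrt{n^2+m^2}$. Fix numbers
$m<\gamma<\beta<m_1$.

\subsection{The Ansatz}
Let $\varpi=e^{2\pi i/3}$, let $\Omega=\diag(1,\varpi,\varpi^2)$, and let
$\Pi$ be the matrix exchanging the last two coordinates. Let $\g$ be the
Lie algebra of traceless matrix loops on $|\zeta|=1$, with absolutely
convergent Fourier series, which satisfy
$$X(\varpi^{-1}\zeta)=\Omega X(\zeta)\Omega^{-1},\qquad
X(-\zeta)=-\Pi X(\zeta)^\top\Pi.$$
The coefficient of $\zeta^{-1}$ in such a loop is some $\phi(a,b)$ with
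$a,b\in\co$, and the constant term lies in $\co H$. Let $\g_{\ge0}$
consist of the loops with no negative powers, let
$\g_+\subset\g_{\ge0}$ consist of those with constant term in $\re H$,
and let $\g_\re=\{X:\Pi\bar X\Pi=X\}$. The form $\theta$ has values in
$\g_\re$, and $\g=\g_\re\oplus\g_+$. By the inverse function theorem, a
loop near $I$ in the corresponding group factors real-analytically as a
\emph{real} loop times a \emph{positive} loop.

A rotationally invariant solution $\psi_0$ is an orbit
$\mathbf c(y)=(a,p,b)$, with $p=\psi_0'$, of the system
$$a'=\tfrac12pa,\qquad p'=4a^2-4|b|^2,\qquad b'=-pb.$$
Let $\mathbf c_*$ be the equilibrium with $p=0$, $a=|b|=m/\sqrt{12}$ and
$2a^2b=-iR^\circ$. It is the origin if $m=0$. Let $F_0$ be the frame of an
orbit with $F_0(0)=I$, and write its connection form as
$\A_0(y)dx+\B_0(y)dy$. Then $\A_0(y)=F_0^{-1}\A_0(0)F_0$. The loop
$W_0=F_0^{-1}e^{w\A_0(0)}$ depends only on $y$. It is positive, because
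$$W_0'=(i\A_0-\B_0)W_0=(2i\zeta\phi^*+\tfrac12pH)W_0,\qquad W_0(0)=I.$$

For a Banach space $V$, let $\mathcal H(V)$ be the space of holomorphic
maps from the unit disc to $V$ which vanish at $0$ and are $C^{2,1/2}$ up
to the boundary. Let $J$ be the inverse of $\partial_w=iz\partial_z$ on
this space. Our data will be $\mathbf d=(\mathbf c,h,k)$ near
$\mathbf d_*=(\mathbf c_*,0,0)$. Here $\mathbf c=(a,p,b)$ is the initial
point of an orbit, $h,k\in\mathcal H(\co)$, and \emph{$k=0$ if $m>0$}. Put
\begin{equation}\label{potential}
\eta=\A_0(0)+\zeta^{-1}\big[\phi(ae^h,(b+k)e^{-2h})-\phi(a,b)\big].
\end{equation}
By Lemma \ref{app-lem} in the Appendix, the equation
$$\partial_wP+[\A_0(0),P]=P\,(\eta-\A_0(0)),\qquad P(0)=I,$$
has a unique solution holomorphic in $z$, and it is analytic in
$\mathbf d$. By uniqueness $P$ has values in the loop group. The map
$\Phi=e^{w\A_0(0)}P$ satisfies $d\Phi=\Phi\eta\,dw$.

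Fix a large $y_1$, to be chosen below. For $\mathbf d$ near $\mathbf d_*$
and $0\le y\le2y_1$, factor $W_0PW_0^{-1}=G_1W_1$ with $G_1$ real and
$W_1$ positive. Let $e^{rH}$ be the constant term of $W_1$, and define
$$u=2\RE h+2r,\qquad G=G_1e^{i(\IM h)H}.$$
These are periodic in $x$ and are analytic functions of $\mathbf d$ with
values in $C^{2,1/2}$. If $h=k=0$, then $u=0$ and $G=I$.

\begin{lem}\label{dpw-lem}
If $a>0$, then $\psi=\psi_0+u$ solves (\ref{wang-eq}) with
$q=2a^2(b+k)$, and $F_0G$ is a frame for it.
\end{lem}

\begin{proof}
We have $\Phi=F_0G\cdot W$ with $W=e^{-i(\IM h)H}W_1W_0$. So the
Maurer-Cartan form of $F_0G$ is $W\eta W^{-1}dw-dW\,W^{-1}$. The constant
term of $W_0$ is $e^{(\psi_0(y)-\psi_0(0))H/2}$. Hence the only negative
power of $\zeta$ in this form is the first term of (\ref{theta}) for the
stated $\psi$ and $q$. Reality gives the last term. The $\zeta^{-1}$
coefficient of the flatness equation, with reality, gives the middle
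term.
\end{proof}

\begin{lem}\label{linear-lem}
At $\mathbf d_*$, the derivative of $u$ in the direction
$\dot h=\sum h_nz^n$ is
$$\dot u=\RE\sum_{n\ge1}\Big(1+\frac n{m_n}\Big)h_ne^{inx-m_ny}.$$
Thus $\dot h\mapsto\dot u|_{y=0}$ is an isomorphism onto the real
$C^{2,1/2}$ functions of mean zero.
\end{lem}

\begin{proof}
If $m=0$, then $\dot\eta=0$ and $\dot u=2\RE\dot h$. Let $m>0$. Then
$W_0=e^{2iy\zeta\phi^*}$ and
$$\dot P=\sum h_nz^n(in+\ad\A_0)^{-1}\zeta^{-1}[H,\phi].$$
Take a unitary eigenbasis of $\phi$. In this basis $H$ has zero diagonal,
its other entries have modulus $1/\sqrt3$, and each difference $d$ of two
eigenvalues of $\phi$ has modulus $m/2$. In each entry substitute
$\sigma=\zeta\bar d$. The constant term of
$\frac12{\rm tr}(H\Ad(W_0)\dot P)$ is then the sum of $h_nz^n$ times
$$\frac1{2\pi i}\oint_{|\sigma|=m/2}
\frac{-m^2e^{2iy\sigma}\,d\sigma}{\sigma(4\sigma^2+4in\sigma+m^2)}
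=-1+\frac{m_n+n}{2m_n}\,e^{-(m_n-n)y}.$$
The poles inside the circle are $0$ and $\frac i2(m_n-n)$. The real part
of the sum is $\dot r$, and the formula follows. The last statement holds
because $1+n/m_n=2+O(n^{-2})$ and conjugation is bounded on H\"older
spaces.
\end{proof}

\subsection{Continuing down the cylinder}

\begin{lem}\label{decay-lem}
There is a neighborhood $\mathcal O$ of $\mathbf c_*$ such that, for small
$(h,k)$, the functions $u$ and $G$ of Lemma \ref{dpw-lem} continue for as
long as $\mathbf c(y)$ stays in $\mathcal O$. They satisfy
$u,\,G-I=O(e^{-\beta y})$ in $C^{2,1/2}$ on cylinders of unit length.
\end{lem}

\begin{proof}
We show that the Ansatz is preserved by translation through $y_1$. Put
$\tilde\eta=\Ad(W_0(y_1))\,\eta(e^{-y_1}z)$, and define $\tilde P$
likewise. Then $\tilde\eta(0)=\A_0(y_1)$. We seek $\Gamma=\exp(JY)$, with
$Y\in\mathcal H(\g_{\ge0})$, so that
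$$\Gamma^{-1}\tilde\eta\,\Gamma+\Gamma^{-1}\partial_w\Gamma-\A_0(y_1)$$
has no component in $\g_{\ge0}$. At $\mathbf d_*$ the derivative of this
component in $Y$ is $1+TJ$, where $T$ is the compression of $\ad\A_0$ to
$\g_{\ge0}$. It is invertible by Lemma \ref{app-lem}. So $\Gamma$ exists
and is analytic in $\mathbf d$.

Let $e^{\chi(z)H}$ be the constant term of $\Gamma$. The new potential
has the form (\ref{potential}), with data $\mathbf c(y_1)$ and
$$h_1=h(e^{-y_1}z)-\chi,\qquad k_1=e^{-\int_0^{y_1}p}\,k(e^{-y_1}z).$$
Its solution $P$ is $\tilde P\Gamma$. The factor $\Gamma$ multiplies
$G_1$ on the right by $e^{i(\IM\chi)H}$ and adds $\RE\chi$ to $r$. The
term $-\chi$ in $h_1$ cancels both changes. So the new data produce the
translates of $u$ and $G$.

The analytic map $\mathbf d\mapsto(h_1,k_1)$ vanishes when $h=k=0$. Its
derivative in $(h,k)$ at $\mathbf d_*$ multiplies $z^n$ by
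$e^{-m_ny_1}$. For $m>0$ this follows from Lemma \ref{linear-lem}. For
$m=0$ it holds because $W_0=\Gamma=I$ when $\mathbf c=0$. This derivative
has norm at most $Ce^{-m_1y_1}$, with $C$ independent of $y_1\ge1$. Choose
$y_1$ so that this is less than $e^{-\beta y_1}$. The derivative in
$(h,k)$ obeys the same bound near $\mathbf d_*$, so there
$$\|(h_1,k_1)\|\le e^{-\beta y_1}\|(h,k)\|.$$
Now iterate.
\end{proof}

At $\mathbf c_*$ we have $\|\ad\B_0\|\le m$. We shrink $\mathcal O$ so
that $\|\ad\B_0\|\le\gamma$ on it. Recall that $|b|\le a$ and
$v\ge\frac23E$ when $E\ge E_0(R)$, and that $p^2=4(v+|b|^2-E)$. So there
is an $\epsilon_0>0$ such that, for $(E,R)$ near $(E^\circ,R^\circ)$ with
$E\ge E_0(R)$, the model lies in $\mathcal O$ wherever
$v<v_*+\epsilon_0$.

\subsection{Prescribing boundary values}
Let $q_s(z)$ be holomorphic in $(s,z)$ near $(s_0,0)$. Put
$R(s)=iq_s(0)$ and suppose $R(s_0)=R^\circ$. If $R^\circ\ne0$, suppose
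that $q_s$ is constant in $z$. Let $\psi^\circ$ be the complete solution
on a surface having $q_{s_0}$ at one of its punctures, and let
$\varphi^\circ=\psi^\circ|_{y=0}$.

\begin{prop}\label{end-prop}
After any sufficiently large shift of $y$, the following holds. For
$(\varphi,s,E)$ near $(\varphi^\circ,s_0,E^\circ)$, with
$\varphi\in C^{2,1/2}(S^1)$, there are analytically varying data
$\mathbf d$ whose solution $\psi$ has differential $q_s$ and boundary
value $\varphi$. Its model is $e^{\psi_0}=v(y+\kappa)$, formed with
$(E,R(s))$, where $\kappa$ is analytic and $v(\kappa)<v_*+\epsilon_0$.

If $E=E_0(R(s))$, then $\psi$ and $G$ exist for all $y\ge0$, and their
first variations with $E$ and $R$ fixed are bounded.
\end{prop}

\begin{proof}
The condition $2a^2(b+k)=q_s$ determines $b$ and $k$ from $s$ and
$v_0=2a^2$. First let $s=s_0$ and take
$$p=-2(1-v_*/v_0)\sqrt{v_0+v_*/2}.$$
This says that $E=E^\circ$ and that $e^{\psi_0}$ tends monotonically to
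$v_*$. Let $\bar\varphi$ be the mean of $\varphi^\circ$, and consider
$$(\log v_0,h)\mapsto\log v_0+u|_{y=0}$$
on a ball of small fixed radius about $(\bar\varphi,0)$. By (B), the data
are near $\mathbf d_*$ on this ball once the shift $y_0$ is large. (For
$m=0$, note that $v_0$ is comparable to $y_0^{-2}$ while
$q_{s_0}=O(e^{-y_0})$.) Since $u$ vanishes when $h=k=0$, Lemma
\ref{linear-lem} shows that the map is $C^1$-close to an affine
isomorphism. By (B) again, the image of the center differs from
$\varphi^\circ$ by $o(1)$ as $y_0\to\infty$. So $\varphi^\circ$ is
attained, at a point where the derivative is invertible. By Lemma
\ref{decay-lem}, (B) and (D), the corresponding solution is $\psi^\circ$.

We claim that $v_0>v_*$ at this point. This is clear if $m=0$. If $m>0$,
then $u^\circ=\psi^\circ-\log v_*$ is positive by (A), tends to $0$, and
solves
\begin{equation}\label{tzitzeica}
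\Delta u=\tfrac13m^2(e^u-e^{-2u}).
\end{equation}
By (E), its mean over the circle is at least $ce^{-\gamma y}$. But
$v_0\le v_*$ would give $u^\circ\le Ce^{-\beta y}$.

Thus $p<0$. For nearby $(s,E)$ we may put $p=-2\sqrt{v_0+|b|^2-E}$ and
apply the implicit function theorem. The function
$$\kappa=\frac12\int_{v_0}^\infty(v^3-Ev^2+|R|^2)^{-1/2}\,dv$$
is analytic, as the cubic is positive on $[v_0,\infty)$.

Finally, with $E=E_0(R)$ and $R$ fixed, the variations
$\dot{\mathbf c}=\dot\kappa\,\mathbf c'$ and $\dot\psi_0=\dot\kappa\,p$
are bounded. Each step of the iteration gives
$\|(\dot h_1,\dot k_1)\|\le e^{-\beta y_1}\|(\dot h,\dot k)\|+C$. So
$\dot u$ and $\dot G$ are bounded too.
\end{proof}

We write $\mathcal N(\varphi,s,E)=\partial_y\psi|_{y=0}$. It is an analytic
function with values in $C^{1,1/2}(S^1)$.

\section{The boundary of the moduli space}\label{bdy-sec}

\subsection{Families and twist parameters}\label{setup}
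Let $C_s$ be a holomorphic family of stable curves over a complex
manifold, with marked points allowed. Let $U_s$ be a holomorphic family of
regular cubic differentials, with poles of order at most three at the
marked points. The index $\nu$ runs over the nodes and marked points of
$C_{s_0}$. Near a node the family is $zz'=t_\nu(s)$, and
$$U_s=\Big(R_\nu(s)+\sum_{n\ge1}a_n(s)z^n+\sum_{n\ge1}b_n(s)z'^n\Big)
\Big(\frac{dz}z\Big)^3.$$
At a marked point we omit $z'$ and put $t_\nu=0$. If $R_\nu(s_0)\ne0$,
then $U_s^{1/3}$ is a function of $s$ times $d(\log z+\chi)$, with $\chi$
holomorphic near the node. In this case we replace $z,z'$ by
$ze^\chi,z'e^{-\chi}$ \emph{before} defining $R_\nu$, so that
$a_n=b_n=0$.

We may assume $\beta_\nu>m(R_\nu(s_0))$. Rescale the coordinates by
positive constants so that Proposition \ref{end-prop} applies on each
side of each node and at each marked point. On the $z$ side we apply it
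to $U_s$ with the terms $b_nz'^n$ deleted, and symmetrically on the $z'$
side. We use exponents slightly larger than the $\beta_\nu$, which will
absorb all powers of $\log|t_\nu|$. The rescaling changes
$\log|t_\nu|$ only by a constant.

Remove the regions $|z|,|z'|<1$. Identify what remains with a fixed
compact bordered surface $X$, by diffeomorphisms which are real-analytic
in $s$ and preserve the coordinates near $\partial X$.

Consider a neck with $t=e^{i\vartheta-L}\ne0$, $0\le\vartheta\le2\pi$.
It is the cylinder $0\le y\le L$. Join the base points $z=1$ and $z'=1$
by the segment from $w=0$ to $w=\vartheta+iL$. Twist parameters require a
choice of origin. On each side, choose a point $x^\pm\in\rp^2$ which
depends analytically and equivariantly on the holonomy of the adjacent
component of $X$, with $x^+$ on the $z$ side. We require that at $s_0$ it
lie on no line invariant under the holonomy of the end. The attracting
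fixed point of a suitable hyperbolic element will do. In an eigenbasis of
the holonomy around the neck, define $T_1,T_2,T_3$ by
$$|x_j^-|=c\,e^{T_j}|x_j^+|,\qquad T_1+T_2+T_3=0.$$
Regluing by a diagonal matrix translates $(T_j)$ by its logarithm. Thus
$\frac12(T_3-T_1)$ and $\frac12T_2$ are the horizontal and vertical twist
parameters of \cite{goldman,loftin04}.

Let $\varphi(s)$ be the boundary value on $\partial X$ of the complete
solution.

\begin{lem}\label{cont-lem}
As $s\to s_0$, $\varphi(s)\to\varphi^\circ$ smoothly.
\end{lem}

\begin{proof}
(Compare \cite{loftin19}.) The affine metric is complete with curvature at
least $-1$, so it dominates the hyperbolic metric by Yau's Schwarz lemma.
The hyperbolic metrics converge on compact sets \cite{wolpert}. On a small
disc, a large multiple of the Poincar\'e metric is an upper barrier. So
every sequence has a subsequence converging on compact sets to a complete
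solution, which is unique by (A).
\end{proof}

\subsection{The solution on a neck}
Let $\varphi^\pm$ be the two boundary values of the complete solution
$\psi$ on a neck. The functions $\kappa^\pm$ of the two sides are bounded,
and $\omega\to\infty$ as $E\to E_0(R)$. By the intermediate value theorem
we can choose $E>E_0(R)$, tending to $E^\circ$ as $s\to s_0$, with
\begin{equation}\label{length}
\omega(E,R)=L+\kappa^+(\varphi^+,s,E)+\kappa^-(\varphi^-,s,E).
\end{equation}
The solutions $\psi^\pm$ of Proposition \ref{end-prop} then have the same
model $e^{\psi_0}=v(y+\kappa^+)=v(L-y+\kappa^-)$. This is less than
$v_*+\epsilon_0$ on $[0,L]$, so both solutions exist on the whole neck.

\begin{lem}\label{neck-lem}
$\psi=\psi^++\psi^--\psi_0+O(|t|^\beta)$ in $C^{2,1/2}$ on the neck.
\end{lem}

\begin{proof}
Let $\beta'>\beta$ be the exponent used for $\psi^\pm$. By (\ref{gap}),
$e^{\psi_0}\ge cL^{-2}$. The failure of $\psi^++\psi^--\psi_0$ to solve
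(\ref{wang-eq}) is a mixed second difference of the right side, regarded
as a function of $(\psi,q)$. It is therefore
$O(L^4e^{-\beta'y}e^{-\beta'(L-y)})$. The boundary values are correct up
to $O(e^{-\beta'L})$. The $\psi$-derivative of the right side is at least
$cL^{-2}$. So adding $\pm CL^6e^{-\beta'L}$ gives upper and lower
barriers. Elliptic estimates finish the proof, at the cost of further
powers of $L$.
\end{proof}

In particular
$\partial_y\psi|_{y=0}=\mathcal N(\varphi^+,s,E)+O(|t|^\beta)$, and
likewise on the other side. If $t_\nu=0$ we put $E_\nu=E_0(R_\nu)$. The
same equation then holds without error, by (B) and (D).

\subsection{Matching}
By the implicit function theorem, the solution of the Dirichlet problem
for (\ref{wang-eq}) on $X$ is analytic in $(\varphi,s)$. So is its
holonomy, and so is its derivative $\mathcal N_X=\partial_y\psi$ along
$\partial X$. Collect the maps $\mathcal N$ of all the boundary circles,
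and put
$$\mathcal F(\varphi,s,E)=\mathcal N_X(\varphi,s)-\mathcal N(\varphi,s,E).$$
This analytic map vanishes at $(\varphi^\circ,s_0,E^\circ)$.

Its derivative in $\varphi$ there is a sum of two Dirichlet-to-Neumann
operators. It differs from $2|\partial_x|\colon C^{2,1/2}\to C^{1,1/2}$
by a compact operator, so it has index $0$. By Proposition
\ref{end-prop}, an element of the kernel gives a bounded solution of
$$\Delta\dot\psi=(2e^\psi+8|q|^2e^{-2\psi})\dot\psi$$
on the whole punctured surface. Then $\dot\psi^2$ is bounded and
subharmonic, hence locally constant, and so $\dot\psi=0$. The derivative
is therefore invertible.

Thus $\mathcal F=0$ has an analytic solution $\hat\varphi(s,E)$. The
previous subsection shows $\mathcal F(\varphi(s),s,E)=O(\varepsilon)$.
With Lemma \ref{cont-lem} this gives
\begin{equation}\label{match}
\varphi(s)=\hat\varphi(s,E)+O(\varepsilon).
\end{equation}

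\subsection{Holonomy and twist of a neck}\label{twist-sec}
Let $F^+=F_0G$ be the frame of $\psi^+$, with connection form $\theta^+$.
Let $F$ be the frame of $\psi$ with $F(0)=G(0)$. The waist of the model is
at $y_c=\omega/2-\kappa^+=L/2+O(1)$. By Lemma \ref{neck-lem},
$\theta-\theta^+=O(|t|^{\beta/2})$ for $0\le y\le y_c$. The quotient
$D=F(F^+)^{-1}$ satisfies $dD=D\Ad(F^+)(\theta-\theta^+)$, and
$\|\Ad F^+\|\le Ce^{\gamma y}$ for $0\le x\le2\pi$. On this rectangle,
therefore,
$$D=I+O(\epsilon_1),\qquad\epsilon_1=L|t|^{(\beta-\gamma)/2}.$$
In particular the holonomy $M$ of $F$ is $M_0+O(\epsilon_1)$, where
$M_0=e^{2\pi\A_0(0)}$.

At the waist $G=I+O(|t|^{\beta/2})$ in $C^1$, so
\begin{equation}\label{waist}
F(iy_c)^{-1}F(x+iy_c)=e^{x\A_0(y_c)}+O(|t|^{\beta/2}).
\end{equation}
The matrix $\A_0(y_c)$ is Hermitian, because $p=0$ there. By (\ref{gap}),
$\mathcal V\ge c|t|^{\gamma/2}$. It follows that the eigenvalues of $M$ are
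\begin{equation}\label{eigen}
\exp\big(2\pi\lambda_j+O(\epsilon_1\mathcal V)\big).
\end{equation}

Let $\ell_j$ and $\ell_j^0$ be left eigenvectors of $M$ and $M_0$, scaled
so that $\ell_jF(iy_c)$ and $\ell_j^0F_0(iy_c)$ are unit vectors. By
(\ref{waist}), for suitable phases these unit vectors differ by
$O(\epsilon_1)$. The second set is orthonormal. So the matrices
$\mathcal L,\mathcal L_0$ with rows $\ell_j,\ell_j^0$ satisfy
\begin{equation}\label{rows}
\mathcal L=(I+O(\epsilon_1))\,\mathcal L_0\,D(iy_c)^{-1}.
\end{equation}
Lift $x^+$ to a vector depending analytically on $(\varphi,s,E)$. The
eigenvalues may be nearly equal, so the next step needs an argument.

\begin{lem}
$\ell_jx^+=(1+O(\epsilon_1^{1/3}))\,\ell_j^0x^+$.
\end{lem}

\begin{proof}
Let $K=(x^+,Mx^+,M^2x^+)$, and define $K_0$ in the same way from $M_0$. By
the choice of $x^+$, the inverse of $K_0$ is bounded. So
$D^{-1}K=K_0(I+O(\epsilon_1))$. Now $\mathcal LK=ZV$, where
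$Z=\diag(\ell_jx^+)$ and $V$ is the Vandermonde matrix of the eigenvalues
of $M$. Similarly $\mathcal L_0K_0=Z_0V_0$. By (\ref{eigen}),
$V=V_0(I+O(\epsilon_1))$. Hence (\ref{rows}) gives
$$Z^{-1}(I+O(\epsilon_1))Z_0=V_0(I+O(\epsilon_1))V_0^{-1}.$$
Put $z_j=\ell_j^0x^+/\ell_jx^+$. Comparing sums of principal minors, we
find that the $k^{\rm th}$ elementary symmetric function of the $z_j$ is
$\binom3k+O(\epsilon_1(1+\max|z_j|)^k)$. This forces the $z_j$ to be
bounded. They are then the roots of $(z-1)^3+O(\epsilon_1)$.
\end{proof}

Take $y_*<\kappa^\pm$. Let $f^+$ be the position vector of the model at
$x=0$, $y+\kappa^+=y_*$. It is cyclic by Lemma \ref{model-twist}. So
$x^+=Q^+(\A_0(0))f^+$ for a real polynomial $Q^+$ of degree at most two,
with coefficients analytic in $(\varphi,s,E)$. Since $x^+$ is cyclic too,
$Q^+$ has no zero near the eigenvalues. Normalizing $g_j$ by $\ell_j^0$,
we obtain
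$$|\ell_jx^+|=|Q^+(\lambda_j)g_j(y_*)|\,(1+O(\epsilon_1^{1/3})).$$
The same argument applies on the other side, along $x=\vartheta$. By
(\ref{waist}), the length of $\ell_jF(\vartheta+iy_c)$ is
$e^{\lambda_j\vartheta}(1+O(\epsilon_1))$. Thus
$$|\ell_jx^-|=e^{\lambda_j\vartheta}|Q^-(\lambda_j)g_j(\omega-y_*)|\,
(1+O(\epsilon_1^{1/3})).$$
Lemma \ref{model-twist} now gives
\begin{equation}\label{twist}
\log\left|\frac{\ell_jx^-}{\ell_jx^+}\right|
=I_j+\lambda_j\vartheta+\Lambda(\lambda_j)+O(\epsilon_1^{1/3}),
\end{equation}
where
$$\Lambda(\lambda)=\log\left|\frac{Q^-(\lambda)}{Q^+(\lambda)}\right|
-2\RE R\int_0^{y_*}\frac{dy}{v-E+\lambda^2}.$$
This is analytic in $(\varphi,s,E)$ and in $\lambda$ near the eigenvalues.
By Weierstrass division it agrees at the roots of
$\lambda^3-E\lambda-\IM R$ with a polynomial
$\tau''+\tau\lambda+\tau'\lambda^2$ having analytic coefficients.

\subsection{Results}

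\begin{thm}\label{thm-main}
For a family as in Subsection \ref{setup}, let
$0<\beta_\nu<\sqrt{1+m(R_\nu(s_0))^2}$,
$\varepsilon=\sum|t_\nu|^{\beta_\nu}$ and
$E_\nu^\circ=E_0(R_\nu(s_0))$. There are real-analytic functions
$\kappa_\nu,\tau_\nu,\tau'_\nu$ of $(s,E)$, defined on a full neighborhood
of $(s_0,E^\circ)$, a real-analytic family $\rho_Y(s,E)$ of
representations of $\pi_1Y$ for each component $Y$ of $X$, and a number
$\delta>0$, with the following property. For $s$ near $s_0$ there are
numbers $E_\nu\ge E_0(R_\nu(s))$, with equality exactly when $t_\nu=0$,
which tend to $E_\nu^\circ$ as $s\to s_0$ and satisfy:
\begin{enumerate}
\item After conjugation, the holonomy of $Y$ is
$\rho_Y(s,E)+O(\varepsilon)$ on a fixed set of generators.
\item If $t_\nu\ne0$, then
$$\omega(E_\nu,R_\nu)=\log\frac1{|t_\nu|}+\kappa_\nu(s,E)+O(\varepsilon).$$
\item If $t_\nu\ne0$, form $\lambda_j$, $\mathcal V$ and $I_j$ from
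$(E_\nu,R_\nu)$. The holonomy around the neck has eigenvalues
$\exp(2\pi\lambda_j+O(\mathcal V|t_\nu|^\delta))$, and
$$T_j=I_j+\lambda_j\arg t_\nu+\tau_\nu\lambda_j
+\tau'_\nu(\lambda_j^2-\tfrac23E_\nu)+O(\varepsilon^\delta).$$
\end{enumerate}
\end{thm}

\begin{proof}
Substitute (\ref{match}) into the holonomy of $X$, into (\ref{length}),
and into (\ref{twist}). In (\ref{twist}) subtract the mean over $j$, using
$\sum\lambda_j^2=2E$. The eigenvalues are given by (\ref{eigen}).
\end{proof}

\begin{rem}
By (\ref{omega}), $|\partial E/\partial\omega|\le2E/\omega$, which tends
to $0$. So the equations in (2) determine the $\omega(E_\nu,R_\nu)$ up to
$O(\varepsilon)$. We have not tried to optimize $\delta$.
\end{rem}

\begin{rem}
If $\RE R(s_0)\ne0$, the theorem gives the rate at which the twists
diverge:
$$T_j=\frac{3\RE R}{3\lambda_j^2-E}\,\log\frac1{|t|}+O(1).$$
Thus $\RE R>0$ yields vertical twist $-\infty$, that is, a principal
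geodesic boundary. This sign agrees with \cite{nie}; the arXiv version of
\cite{loftin04} states the opposite one. If instead $R(s_0)=0$ and
$R\log^3(1/|t|)\to c\in\co$, then by scaling $T_j$ tends to the finite
value $I_j(E,c)$, where $\omega(E,c)=1$.
\end{rem}

\section{Fock-Goncharov coordinates}\label{fg-sec}

We prove Theorem \ref{thm-fg}.

\subsection{Analyticity and bijectivity}
Apply Theorem \ref{thm-main} to the tautological family over
$\mathcal Q$. There are no nodes, so $\varepsilon=0$, and
$E_\nu=E_0(R_\nu)=3|\xi_\nu|^2$. Hence the holonomy is real-analytic on
$\mathcal Q$. At a puncture it is $e^{2\pi A}$, where $A$ is analytic and
has a cyclic vector by Lemma \ref{model-twist}. The eigenvalues
$\lambda_j=2\RE(\varpi^j\xi_\nu)$, now in the order given by $\xi_\nu$,
are analytic. The flag consists of the images of
$(A-\lambda_2)(A-\lambda_3)$ and $A-\lambda_3$, which have constant rank.
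So the flags are analytic, and hence so are the coordinates of \cite{fg}.

Conversely, an invariant flag of $A$ is the same as an ordering of its
eigenvalues. So a point of $\mathcal X$ determines each $\xi_\nu$, and
with it the sign of $\RE(2i\xi_\nu^3)$. By (C), exactly one pair
$(\Sigma,U)$ has the given holonomy and these signs. Its residues are
$2i\xi_\nu^3$, since the eigenvalues determine $|R_\nu|$ and $\IM R_\nu$.
The map is therefore bijective.

\subsection{Infinitesimal rigidity}
Both spaces have dimension $-8\chi(S)$. It remains to show that a tangent
vector in the kernel of the derivative is zero. It has $\dot\xi=0$, so we
may represent it by a path with $\xi$ constant. Identify the surfaces along
the path as in Subsection \ref{setup}, using the coordinate $z$ on each
end. Choose frames $F$ so that the holonomy representation has derivative
zero. Then
$$\dot f=\chi f+df(V)$$
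for a function $\chi$ and a vector field $V$ on $\Sigma$.

On an end, $F=C\,F_0(w+i\kappa)\,G$. Here $F_0$ is a fixed frame of the
model $v(y)$, and $C$ is independent of $w$. The holonomy of the end has
derivative zero, so $C^{-1}\dot C$ commutes with the holonomy of $F_0$.
It is thus a polynomial in the logarithm of that holonomy. Therefore
$\Ad(F_0^{-1})(C^{-1}\dot C)$ is a fixed polynomial in $\A_0(y)$, and is
bounded. By Proposition \ref{end-prop},
$$F^{-1}\dot F=\Ad(G^{-1})\big[\Ad(F_0^{-1})(C^{-1}\dot C)
+\dot\kappa\,\B_0\big]+G^{-1}\dot G$$
is bounded. So $\chi$ is bounded, and $V$ is bounded in the affine metric
$h$.

The affine sphere equation is $\det(f,f_x,f_y)^2=\det h$. Under the
variation $\chi f$, the logarithm of the left side changes by $6\chi$,
and $h$ changes by the Hessian of $\chi$ for the induced connection. By
apolarity, $\Delta_h\chi=6\chi$. Thus $\chi^2$ is bounded and subharmonic,
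and $\chi=0$.

The variations of the conformal structure and of $U$ are therefore Lie
derivatives along $V$. On the ends the conformal structure is constant, so
$V=V^w\,iz\partial_z$ is holomorphic. By (B), $V^w=O(|\log|z||)$. Hence
$V$ extends smoothly over the punctures and vanishes there. The tangent
vector is thus zero, which proves Theorem \ref{thm-fg}.

\section{Sharpness of the error term}\label{sharp-sec}

Consider the family of Theorem \ref{thm-sharp}. The function
$u=\psi-\log v_*$ solves (\ref{tzitzeica}). Let $u^\circ$ be the solution
for $t=0$. It is defined on $\co/2\pi\mathbb Z$ minus the cusp $w=0$, and
is even in $x$ and in $y$ by (A).

\subsection{Expansion on the nodal curve}

\begin{lem}\label{series-lem}
For large $y$, the function $u^\circ$ is an absolutely convergent power
series in $Z_k=\alpha_ke^{ikx-m_ky}$, $k\in\mathbb Z$, with linear part
$\sum Z_k$. Here $\alpha_{-k}=\alpha_k$, $\alpha_1\ne0$, and infinitely
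many $\alpha_k$ are nonzero.
\end{lem}

\begin{proof}
By Minkowski's inequality, $\Delta-m^2$ multiplies a monomial of degree
$d$ in the $Z_k$ by at least $(d^2-1)m^2$. So (\ref{tzitzeica}) has a
unique formal solution with linear part $\sum Z_k$. It is majorized by the
solution of
$$\hat u=\sum Z_k+\tfrac19(e^{\hat u}+e^{2\hat u}-2-3\hat u),$$
and so converges when $\sum|Z_k|$ is small. The map from $(\alpha_k)$ to
the Fourier coefficients on $y=0$ is analytic on $\ell^1$ and tangent to
the identity. Apply its inverse at a height where $u^\circ$ is small, and
use (D). This gives the expansion.

For $0<c<\pi$, compare $u^\circ(x,y)$ with $u^\circ(2c-x,y)$ on the strip
$c-\pi<x<c$. They agree on the boundary and at infinity, and only the
first is singular in the strip, where it tends to $+\infty$. The maximum
principle and Hopf's lemma give $u^\circ_x<0$ for $0<x<\pi$. Thus
$$\chi(y)=-\int_0^\pi u^\circ_x\sin x\,dx=\int_0^\pi u^\circ\cos x\,dx$$
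is positive, and differentiating (\ref{tzitzeica}) gives
$\chi''=(m_1^2+o(1))\chi$. If $\alpha_1=0$, the series shows that
$\chi=O(e^{-y\sqrt{1+4m^2}})$. This contradicts (E).

Suppose only finitely many $\alpha_k$ are nonzero. In the variables
$(\mathsf x,\mathsf y)=\frac m{\sqrt{12}}(iw,-i\bar w)$, equation
(\ref{tzitzeica}) reads $u_{\mathsf{xy}}=e^u-e^{-2u}$. Each $Z_k$ is a
multiple of $\exp(p_k\mathsf x+3\mathsf y/p_k)$, where
$p_k=\sqrt3(m_k+k)/m>0$. By Kaptsov and Shan'ko \cite[Theorem 3]{ks}, for
any finite set of such exponentials $f_k$, with arbitrary amplitudes,
$e^u=1-2(\log\tau)_{\mathsf{xy}}$ is a solution, where
$$\tau=\sum_K\prod_{k\in K}f_k\prod_{\substack{j,k\in K\\ j<k}}
\frac{(p_j-p_k)^2(p_j^2-p_jp_k+p_k^2)}{(p_j+p_k)^2(p_j^2+p_jp_k+p_k^2)}$$
and $K$ runs over all subsets. Take $f_k=-Z_k/6$. By uniqueness of the
formal solution, this is $u^\circ$. Hence $e^{u^\circ(0,y)}$ agrees for
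$y>0$ with a meromorphic function on $\co$. But by (B) it is comparable to
$(y\log y)^{-2}$ as $y\to0$, which is impossible.
\end{proof}

\subsection{Complex twists}
Let $e^{2\pi\lambda(t)}$ be the largest eigenvalue of the holonomy around
the neck.

\begin{prop}\label{fourier-prop}
If $n\ge1$ and $\alpha_n\ne0$, there is a $c_n\ne0$ such that
$$\frac1{2\pi}\int_0^{2\pi}\lambda(e^{i\vartheta-L})e^{-in\vartheta}\,
d\vartheta=(c_n\alpha_n^2+o(1))\,e^{-m_nL}\qquad(L\to\infty).$$
\end{prop}

\begin{proof}
We continue $\vartheta$ into the complex domain until the $n^{\rm th}$
mode is the slowest to decay. Put $\sigma_0=n/m_n$ and
$r=m_n-\sigma_0n>0$. Then $m_k-\sigma_0k\ge r$, with equality only for
$k=n$. Move the ends of the neck so far out that the boundary values of
$u$ are small. This shifts $L$ by a constant and rescales $\alpha_n$
correspondingly.

Put $x=\tilde x+\sigma y$, with $\sigma=\vartheta/L$. Then $\vartheta$
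enters the problem only through the operator
$D_y=\partial_y-\sigma\partial_{\tilde x}$, and
$\Delta=\partial_{\tilde x}^2+D_y^2$. Let $\sigma$ be complex, with
$|\RE\sigma|\le1$ and $|\IM\sigma|\le\sigma_0$. As $\sigma_0<1$, the
operator remains strongly elliptic. On the mode $e^{ik\tilde x}$, the
Dirichlet Green's function of $\Delta-m^2$ is $e^{ik\sigma(y-y')}$ times a
kernel bounded by $e^{-m_k|y-y'|}/2m_k$. Summing over $k$ and using
Schauder estimates, we see that the Dirichlet problem is invertible in
$C^{2,1/2}$, uniformly in $\sigma$ and in $L\in[1,\infty]$. On the
half-cylinder the same holds with the weight $e^{-3ry/4}$.

By contraction, small complex boundary values have a unique small solution
of (\ref{tzitzeica}), holomorphic in these values and in $\sigma$. The two
half-cylinder solutions $u^\pm$ decay at the rate $3r/4$. The solution on
the neck is $u^++u^-+O(e^{-3rL/4})$. The boundary derivatives $D_yu^\pm$
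are independent of real $\sigma$, and hence of complex $\sigma$. So the
matching equation has the form
$\mathcal F(\varphi,s_0,E^\circ)=O(e^{-3rL/4})$, with a holomorphic error
on a fixed complex ball. Its solution $\varphi$ is holomorphic in
$\vartheta$ and tends uniformly to $\varphi^\circ$. Computing the holonomy
on $y=L/2$ now continues $\lambda$ holomorphically in $\vartheta$. The
continuation is still $2\pi$-periodic.

Let $\IM\sigma=-\sigma_0$. The nonlinear term in the equation for $u^+$ is
$O(e^{-3ry/2})$. So the Green's formula shows that $u^+$ is a multiple of
$e^{inx-m_ny}$ plus $o(e^{-ry})$. The coefficient is continuous in
$\varphi$ and equals $\alpha_n$ at $\varphi^\circ$. The same holds for
$u^-$ and the mode $-n$. On $y=L/2$ we therefore have, up to
$o(|\alpha|)$,
$$u=\alpha(e^{in\tilde x}+e^{-in\tilde x}),\qquad
D_yu=-m_n\alpha(e^{in\tilde x}-e^{-in\tilde x}),$$
where $\alpha=\alpha_ne^{(in\vartheta-m_nL)/2}$.

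Use the eigenbasis from Lemma \ref{linear-lem}. Let $\lambda_{jk}$ and
$\mu_{jk}$ be the differences of the eigenvalues of $\A$ and of $\B$ at
$u=0$. They are real, and $\lambda_{12},\lambda_{13}>0$. We have
$$\A=\Ad(e^{uH/2})\phi+\Ad(e^{-uH/2})\phi^*-\tfrac i2(D_yu)H,$$
with $\phi$ taken at $u=0$. The first-order part has entries
$\frac i2H_{jk}(\mu_{jk}u-D_yu)$, and so has zero diagonal. The first
diagonal entry of the second-order part is
$\frac1{12}(\lambda_{12}+\lambda_{13})u^2$. Second-order perturbation of
the simple top Floquet exponent gives
$\lambda=\lambda(0)+(c_n+o(1))\alpha^2$, where
$$12c_n=\sum_{k=2,3}\left[2\lambda_{1k}
+\frac{(m_n+\mu_{1k})^2}{\lambda_{1k}+in}
+\frac{(m_n-\mu_{1k})^2}{\lambda_{1k}-in}\right].$$
This has positive real part. Moving the contour to
$\IM\vartheta=-\sigma_0L$ proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm-sharp}}
Since $m$ is transcendental, the numbers $1,m,m_1,m_2,\dots$ are linearly
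independent over $\mathbb Q$. Suppose the eigenvalue, and hence $\lambda$,
were a convergent series of the stated kind. The exponent of $|t|$ in the
leading term of each nonzero Fourier coefficient would then lie in a
finitely generated semigroup. By Lemma \ref{series-lem} and Proposition
\ref{fourier-prop}, that semigroup would contain infinitely many $m_n$.
This is impossible.

Now suppose parts (1) and (2) of Theorem \ref{thm-main} held with
$\beta>m_1$. Put $e=E-E_0(R)$. The expansion of (\ref{omega}) at $e=0$ is
$$m\,\omega=-(1+e\,h_1(e))\log e+h_2(e),$$
with $h_1,h_2$ analytic. So (2) gives, with $h_3$ analytic,
$$e=|t|^m\exp\big(h_3(t,e)-e\,h_1(e)\log e+O(|t|^\beta)\big).$$
Let $m_1<\beta'<\beta$. By iteration, $e$ is a polynomial in $t$,
$\bar t$, $|t|^m$ and $|t|^m\log|t|$, up to $O(|t|^{\beta'})$. By (1) the
same is true of $\lambda$. Since $\alpha_1\ne0$, Proposition
\ref{fourier-prop} gives $m_1\in\mathbb Z+m\mathbb Z$, a contradiction.
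\qed

\appendix
\section{Linear systems with a regular singular point}

\begin{lem}\label{app-lem}
Let $T$ be a bounded operator with real spectrum on a complex Banach space
$V$. Then $J$ is bounded on $\mathcal H(V)$, and $1+TJ$ is invertible.
This applies to $T=\ad\A_0$ at $\mathbf c_*$, acting on all matrix loops
with absolutely convergent Fourier series, and to its compression to
$\g_{\ge0}$.
\end{lem}

\begin{proof}
We have $JY(z)=-i\int_0^1Y(\tau z)\,d\tau/\tau$. Suppose $Y$ vanishes to
order $n$. The Schwarz lemma, applied to $\tau\mapsto Y(\tau\,\cdot)$,
gives $\|Y(\tau\,\cdot)\|\le|\tau|^n\|Y\|$. So $\|JY\|\le\|Y\|/n$, and
$1+TJ$ is invertible on such functions once $n>\|T\|$. On each of the
finitely many lower Taylor coefficients it acts by an invertible operator
$1+T/(ik)$.

The loop $\A_0$ is Hermitian on $|\zeta|=1$. So both operators named are
block tridiagonal in the Fourier basis and self-adjoint on $\ell^2$.
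Conjugating by the weights $e^{\epsilon|j-k|}$, for fixed $k$, changes them
by $O(\epsilon)$. Hence the entries of the resolvent at a nonreal point
decay exponentially away from the diagonal, and the resolvent is bounded on
$\ell^1$.
\end{proof}

\end{document}
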